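\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Dom}{\operatorname{Dom}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[The extension problem and its converse]{The higher order extension problem and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask for which closed operators $L$ on a Banach space the Caffarelli--Silvestre extension problem of order $\gamma$ has exactly one bounded solution for every datum. First, we solve the problem for all densely defined nonnegative (sectorial) operators and all complex $\gamma$ with $\Re\gamma>0$, integers included, and we recover $L^\gamma$ with its exact domain. Then we prove the converse: if $\Re\gamma>1/2$, no other operator gives a well posed problem. The threshold $1/2$ is sharp. Finally, for $0<\gamma\leq1/2$, we show that well-posedness amounts to uniqueness together with a condition of Hille--Yosida type on a square root of $L$, and that the Dirichlet-to-Neumann map is still a fractional power.
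\end{abstract}

\maketitle

\section{Introduction and statement of results}

Extension problems replace a fractional power of an operator by a differential equation in one more variable. Since the work of L. Caffarelli and L. Silvestre \cite{CS} they have become a standard route to Harnack inequalities and regularity estimates for nonlocal equations, see for instance \cite{RS,ST}. The usual constructions start from an operator whose fractional powers are already available. Our aim is to find out which operators admit an extension at all.

Let $L$ be a closed linear operator on a complex Banach space $X$, and let $\gamma\in\C$ with $\Re\gamma>0$. The extension problem for $f\in X$ is
\begin{equation}\label{ext}
\begin{cases}
\B u:=u''+\frac{1-2\gamma}{\tau}\,u'=Lu,&\tau>0,\\
u(0)=f.
\end{cases}
\end{equation}
By a \emph{solution} we mean a function $u\in C([0,\infty);X)$ with $u(0)=f$ such that
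$$\int_0^\infty\varphi u\,d\tau\in\Dom(L),\qquad L\int_0^\infty\varphi u\,d\tau=\int_0^\infty(\B^*\varphi)u\,d\tau,$$
for all $\varphi\in C_c^\infty(0,\infty)$, where $\B^*\varphi=\varphi''-(\frac{1-2\gamma}{\tau}\varphi)'$. It is \emph{classical} if it is $C^2$ on $(0,\infty)$ and the equation holds pointwise. The problem is \emph{well posed} if it has exactly one bounded solution for every $f\in X$. Well-posedness among classical solutions implies well-posedness in this sense, see Remark \ref{rem:classical}. Recall that $L$ is \emph{nonnegative}, or sectorial, if $\mu+L$ is invertible for all $\mu>0$ and
$$M_L:=\sup_{\mu>0}\|\mu(\mu+L)^{-1}\|<\infty.$$

L. Roncal and P. R. Stinga \cite[Theorem 1.1]{RS} solved \eqref{ext} for nonnegative self-adjoint $L$ and noninteger $\gamma>0$, and recovered $L^\gamma f$, $f\in\Dom(L^\gamma)$, as a boundary derivative of the solution. For $0<\Re\gamma<1$ the theory had been developed in \cite{CS,ST,GMS} and was continued in \cite{AEW}. In that range J. Meichsner and C. Seifert \cite{MS1} obtained well-posedness and the description of $L^\gamma$ for all densely defined nonnegative operators. For higher powers there are the Hilbert space results of \cite{Yang,MN}, and integer orders for the Laplacian are studied in \cite{GS}. The most general higher order result we know is that of A. Biswas and P. R. Stinga \cite{BS}. They characterize $\Dom(L^\gamma)$ for noninteger $\gamma>0$ when $L$ is invertible and $-L$ generates a bounded $C_0$-semigroup, prove uniqueness under $2[\gamma]+2$ initial conditions, and announce extensions to complex powers and integrated semigroups.

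Our first result needs no semigroup and no invertibility, allows every exponent, and gives uniqueness from the Dirichlet datum alone. With $K_\gamma$ the Macdonald function, put
$$k_\gamma(\zeta)=\frac{2^{1-\gamma}}{\Gamma(\gamma)}\,\zeta^\gamma K_\gamma(\zeta).$$

\begin{thm}[Higher order extension problem]\label{thm:direct}
Let $L$ be densely defined and nonnegative, let $\Re\gamma>0$ and $f\in X$.
\begin{enumerate}[$(1)$]
\item The function $u(\tau)=k_\gamma(\tau\sqrt L)f$ is a classical solution of \eqref{ext}. It belongs to $C^\infty((0,\infty);\Dom(L^j))$ for every $j$, and $\|u(\tau)\|+\tau\|u'(\tau)\|\leq C\|f\|$.
\item The solutions of \eqref{ext} of at most polynomial growth are exactly the functions $u(\tau)+\tau^{2\gamma}g$ with $g\in\ker L$. In particular, \eqref{ext} is well posed.
\item Let $m>\Re\gamma$ be an integer. Then $f\in\Dom(L^\gamma)$ if and only if the limit below exists, and in that case
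\begin{equation}\label{DtN}
\lim_{\tau\to0^+}\tau^{2(m-\gamma)}(\tau^{-1}\partial_\tau)^mu(\tau)=c_{\gamma,m}L^\gamma f,\qquad c_{\gamma,m}=(-1)^m2^{m-2\gamma}\frac{\Gamma(m-\gamma)}{\Gamma(\gamma)}.
\end{equation}
\end{enumerate}
\end{thm}

For real $\gamma$ and $m=[\gamma]+1$, the limit in \eqref{DtN} is the one in \cite{RS}.\footnote{Our constant agrees with \cite{BS}, but not with the one printed in the version of \cite{RS} that we used. As a test, $L=1$ and $\gamma=3/2$ give $u=(1+\tau)e^{-\tau}f$, and the limit is $+f$.} Parts (1) and (3) follow the functional calculus method of \cite{MS1}.

The main result of this paper is the converse. It shows that for $\Re\gamma>1/2$, and so for all higher powers, the class of operators in Theorem \ref{thm:direct} cannot be enlarged. Nothing is assumed about the spectrum or the domain of $L$.

\begin{thm}[Converse, with the sharp threshold]\label{thm:converse}
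Let $L$ be a closed operator on $X$.
\begin{enumerate}[$(1)$]
\item If $\Re\gamma>1/2$, then \eqref{ext} is well posed if and only if $L$ is densely defined and nonnegative.
\item This fails whenever $0<\Re\gamma\leq1/2$. For such $\gamma$, and $L$ normal on a Hilbert space with spectral measure $E$, problem \eqref{ext} is well posed if and only if $E((-\infty,0))=0$.
\item For every $\gamma$ with $\Re\gamma>0$, $L$ is densely defined and nonnegative if and only if \eqref{ext} is well posed and each bounded solution is $C^1$ on $(0,\infty)$ with $\sup_{\tau>0}\tau\|u'(\tau)\|<\infty$.
\end{enumerate}
\end{thm}

The consequences of well-posedness for a closed operator were considered by Meichsner and Seifert in \cite{MS2}, which ends with a conjecture on analytic solutions; we did not have access to its precise formulation. By (3) and Cauchy's estimate, if \eqref{ext} is well posed and its bounded solutions extend to bounded holomorphic functions on a sector around $(0,\infty)$, then $L$ is nonnegative.

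It remains to describe what happens below the threshold. For $0<\gamma<1/2$ consider the probability measure on $[1,\infty)$
$$d\nu(\rho)=\frac{2\sqrt\pi}{\Gamma(\gamma)\Gamma(\frac12-\gamma)}\,(\rho^2-1)^{-\gamma-1/2}\,d\rho,$$
and for $\gamma=1/2$ let $\nu$ be the unit mass at $\rho=1$.

\begin{thm}[Exponents below the threshold]\label{thm:low}
Let $0<\gamma\leq1/2$ and let $L$ be a closed operator on $X$. Problem \eqref{ext} is well posed if and only if the following two conditions hold.
\begin{enumerate}[$(a)$]
\item The only bounded solution with $f=0$ is $u=0$.
\item $L=S^2$ for a densely defined nonnegative operator $S$ such that
\begin{equation}\label{HY}
\sup_{\mu>0,\ n\geq1}\Big\|\int\mu^n(\mu+\rho S)^{-n}\,d\nu(\rho)\Big\|<\infty.
\end{equation}
\end{enumerate}
In that case $S$ is unique. Moreover, if $u$ is the bounded solution with datum $f$, then $f\in\Dom(S^{2\gamma})$ if and only if the limit below exists, and then
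\begin{equation}\label{DtNlow}
\lim_{\tau\to0^+}2\gamma\,\frac{u(\tau)-f}{\tau^{2\gamma}}=c_{\gamma,1}S^{2\gamma}f.
\end{equation}
\end{thm}

Thus, for every real $\gamma>0$ and every closed operator, the Dirichlet-to-Neumann map of a well posed extension problem is a fractional power. When $\gamma=1/2$, \eqref{HY} is the Hille--Yosida condition for $-S$ and \eqref{ext} is the incomplete Cauchy problem studied in \cite{Bal,FR,Fat}. Its link with square roots is classical, and we claim no novelty for that exponent in Theorem \ref{thm:low}. We do not reduce $(a)$ to a spectral condition except for normal operators, and Theorem \ref{thm:low} does not cover nonreal exponents.

The converse rests on one identity. Applying the Green operator of $\B$ to a solution, we show that $\lambda-L$ is invertible as soon as $|k_\gamma(\tau\sqrt\lambda)|$ exceeds the norm of the solution operator at height $\tau$. Now $k_\gamma$ is unbounded in the right half-plane exactly when $\Re\gamma>1/2$, and this is the origin of the threshold. The argument is in the spirit of T. Kato's criterion for holomorphic semigroups \cite{Kato}, although no semigroup law is available here.

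Section \ref{sec:green} contains the Green operator and the basic identity. Theorem \ref{thm:direct} is proved in Section \ref{sec:direct}, Theorem \ref{thm:converse} in Section \ref{sec:converse} and Theorem \ref{thm:low} in Section \ref{sec:low}. We write $a=\Re\gamma$ and $k=k_\gamma$, and use principal branches. A bounded operator $T$ \emph{commutes} with $L$ if $TL\subset LT$. Integrals of solution operators are taken in the strong sense. The constants $c,C>0$ may depend on $\gamma$ and vary from line to line.

\section{The Green operator of the extension equation}\label{sec:green}

We use the following properties of the modified Bessel functions, see \cite[Sections 10.25--10.31 and 10.40]{DLMF}. Uniformly for $\Re\zeta\geq0$, $\zeta\neq0$,
\begin{equation}\label{IK}
|I_\gamma(\zeta)|\leq\frac{C|\zeta|^ae^{\Re\zeta}}{(1+|\zeta|)^{a+1/2}},\qquad
|K_\gamma(\zeta)|\leq\frac{C(1+|\zeta|)^{a-1/2}e^{-\Re\zeta}}{|\zeta|^{a}}.
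\end{equation}
In the same region, for some $\varepsilon>0$,
\begin{equation}\label{kasymp}
k(\zeta)=1+O(|\zeta|^\varepsilon)\quad\hbox{as}~\zeta\to0,\qquad|k(\zeta)|\geq c|\zeta|^{a-1/2}e^{-\Re\zeta}\quad\hbox{for large}~|\zeta|.
\end{equation}

Let $\lambda\in\C\setminus(-\infty,0]$ and $z=\sqrt\lambda$. The solutions of the scalar equation $\B w=\lambda w$ are spanned by $k(z\tau)$, which is bounded and equals $1$ at $\tau=0$, and by $\tau^\gamma I_\gamma(z\tau)$, which grows exponentially. Call $h\in C([0,\infty);X)$ \emph{tempered} if $\|h\|_N:=\sup_s(1+s)^{-N}\|h(s)\|<\infty$ for some $N\geq0$. For such $h$ we set
$$G_\lambda h(\tau)=\int_0^\infty g_z(\tau,s)h(s)\,ds,\qquad g_z(\tau,s)=\tau^\gamma s^{1-\gamma}I_\gamma(z(\tau\wedge s))K_\gamma(z(\tau\vee s)),$$
where $\wedge$ and $\vee$ denote minimum and maximum. By \eqref{IK},
\begin{align}
|g_z(\tau,s)|&\leq Cs\Big(1\wedge\frac\tau s\Big)^{2a}\frac{(1+|z|(\tau\vee s))^{a-1/2}}{(1+|z|(\tau\wedge s))^{a+1/2}}\,e^{-|\tau-s|\Re z}\label{g1}\\
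&\leq\frac C{|z|}\Big(1\wedge\frac\tau s\Big)^{2a}(1+|z||\tau-s|)^{a+1/2}e^{-|\tau-s|\Re z}.\label{g2}
\end{align}

\begin{lem}\label{lem:green}
Let $h$ be tempered. Then $G_\lambda h$ is the only tempered function $w$, of class $C^2$ on $(0,\infty)$, with $(\lambda-\B)w=h$ and $w(0)=0$. For each $\tau$, $G_\lambda h(\tau)$ is holomorphic in $\lambda$, and for each $\theta<\pi$,
\begin{equation}\label{Gbound}
\|\lambda G_\lambda h\|_N\leq C_{\theta,N}(1+|\lambda|^{-1/2})^N\|h\|_N,\qquad|\arg\lambda|\leq\theta.
\end{equation}
\end{lem}

\begin{proof}
We have $1+s\leq(1+\tau)(1+|z|^{-1})(1+|z||\tau-s|)$ and $\Re z\geq|z|\cos(\theta/2)$. Hence \eqref{g2} gives \eqref{Gbound} and the holomorphy. It also gives $G_\lambda h(\tau)\to0$ as $\tau\to0^+$, by dominated convergence. The equation follows by splitting the integral at $s=\tau$ and using the Wronskian $I_\gamma'K_\gamma-I_\gamma K_\gamma'=1/\zeta$. Finally, a tempered solution of $\B w=\lambda w$ equals $k(z\tau)w(0)$, which proves uniqueness.
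\end{proof}

Let $\mathcal G$ be the set of pairs $(\xi,\eta)\in X^*\times X^*$ such that $\xi(Lx)=\eta(x)$ for all $x\in\Dom(L)$. As $L$ is closed, the Hahn--Banach theorem shows that $x\in\Dom(L)$ and $Lx=y$ if and only if $\xi(y)=\eta(x)$ for all $(\xi,\eta)\in\mathcal G$. Therefore a continuous function $u$ solves the equation in \eqref{ext} if and only if
\begin{equation}\label{scalar}
\B(\xi\circ u)=\eta\circ u\quad\hbox{in distributions on}~(0,\infty),\quad\hbox{for all}~(\xi,\eta)\in\mathcal G.
\end{equation}
In that case $\xi\circ u\in C^2(0,\infty)$, because the right hand side is continuous.

\begin{lem}[Basic identity]\label{lem:basic}
Let $u$ be a tempered solution of \eqref{ext} and $w=G_\lambda u$. Then $w(\tau)\in\Dom(L)$ and
\begin{equation}\label{basic}
(\lambda-L)w(\tau)=u(\tau)-k(z\tau)f,\qquad\tau>0.
\end{equation}
Consequently, $\B w-Lw=-k(z\tau)f$ pointwise.
\end{lem}

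\begin{proof}
Let $(\xi,\eta)\in\mathcal G$. The function $\xi(u(\tau)-k(z\tau)f)$ is tempered and vanishes at $0$. By \eqref{scalar}, $\lambda-\B$ maps it to $\lambda\,\xi\circ u-\eta\circ u$. By Lemma \ref{lem:green} it is equal to $\lambda\,\xi(w(\tau))-\eta(w(\tau))$. Since the pair is arbitrary, \eqref{basic} follows. The last claim comes from $\B w=\lambda w-u$.
\end{proof}

\begin{lem}\label{lem:U}
Suppose that \eqref{ext} is well posed, and let $U(\tau)f$ be the bounded solution with datum $f$. Then $M:=\sup_\tau\|U(\tau)\|<\infty$, each $U(\tau)$ commutes with $L$, and $\Dom(L)$ is dense.
\end{lem}

\begin{proof}
Since $L$ is closed, the bounded solutions form a Banach space with the supremum norm. The map $u\mapsto u(0)$ is a continuous bijection of this space onto $X$, so $M<\infty$ by the open mapping theorem. The vectors $\int\varphi(\tau)U(\tau)f\,d\tau$ lie in $\Dom(L)$ and tend to $f$ when $\varphi$ runs through an approximate identity at $0^+$. Thus $\Dom(L)$ is dense.

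Let $f\in\Dom(L)$, $y=(1-L)f$ and $w=G_1(U(\cdot)y)$. By Lemma \ref{lem:basic}, $(\B-L)w=-k(\tau)y$, while $(\B-L)(k(\tau)f)=k(\tau)y$. So $w+k(\tau)f$ is a bounded solution with datum $f$, and it must be $U(\tau)f$. Hence $U(\tau)f\in\Dom(L)$ and, by \eqref{basic}, $(1-L)U(\tau)f=U(\tau)y=U(\tau)(1-L)f$.
\end{proof}

\begin{rem}\label{rem:classical}
If $u$ is a bounded solution with $f=0$, then $G_1u$ is a bounded classical solution with $f=0$, and $u=(1-\B)G_1u$. So uniqueness among bounded classical solutions implies uniqueness among all bounded solutions.
\end{rem}

\section{The extension problem for nonnegative operators}\label{sec:direct}

Let $L$ be densely defined and nonnegative. We recall some facts from \cite[Chapters 2 and 3]{Haase}. There is $\omega<\pi$ such that $\lambda(\lambda-L)^{-1}$ exists and is bounded for $\omega\leq|\arg\lambda|\leq\pi$. Fix $\theta\in(\omega,\pi)$. Let $\mathcal E$ be the class of bounded holomorphic functions $\psi$ on $\{|\arg\lambda|<\theta\}$ such that, for some $\delta>0$, $\psi(\lambda)=\psi(0)+O(|\lambda|^\delta)$ at $0$ and $\psi(\lambda)=O(|\lambda|^{-\delta})$ at infinity. For $\psi\in\mathcal E$,
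$$\psi(L)=\psi(0)(1+L)^{-1}+\frac1{2\pi i}\int_{|\arg\lambda|=\omega}\Big(\psi(\lambda)-\frac{\psi(0)}{1+\lambda}\Big)(\lambda-L)^{-1}\,d\lambda,$$
where the contour runs counterclockwise around the sector. The following hold.
\begin{enumerate}[(F1)]
\item The operators $\psi(tL)$, $t>0$, are uniformly bounded and converge strongly to $\psi(0)I$ as $t\to0^+$.
\item For $\Re\beta>0$ the operator $L^\beta$ is closed and $\psi(L)$ commutes with it. If $\lambda^\beta\psi\in\mathcal E$, then $\psi(L)X\subset\Dom(L^\beta)$ and $L^\beta\psi(L)=(\lambda^\beta\psi)(L)$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:direct}]
(1) By \eqref{IK} and \eqref{kasymp}, the function $\psi(\lambda)=k_\gamma(\sqrt\lambda)$ belongs to $\mathcal E$, and $\psi(0)=1$. The operator $k_\gamma(\tau\sqrt L)$ is by definition $U_\gamma(\tau):=\psi(\tau^2L)$. By (F1), $u=U_\gamma(\cdot)f$ is bounded and tends to $f$ at $0$. By Cauchy's estimates,
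$$|\zeta^lk^{(l)}(\zeta)|\leq C_l\min\{|\zeta|^\varepsilon,e^{-c|\zeta|}\},\qquad l\geq1,\quad|\arg\zeta|\leq\theta/2.$$
So the contour integrals defining $U_\gamma(\tau)$ and $L^jU_\gamma(\tau)$ can be differentiated in $\tau$ any number of times under the integral sign. As $\B k(\tau\sqrt\lambda)=\lambda k(\tau\sqrt\lambda)$, (F2) gives $\B u=Lu$. The bound for $\tau u'$ is (F1) applied to $2\lambda\psi'(\lambda)$.

(2) The functions $\tau^{2\gamma}g$, $g\in\ker L$, are solutions with datum $0$. Conversely, let $v$ be a tempered solution with $v(0)=0$. Fix $\tau>0$ and put $F(\lambda)=G_\lambda v(\tau)$. By \eqref{basic}, $(\lambda-L)F(\lambda)=v(\tau)$. Thus $F(\lambda)=(\lambda-L)^{-1}v(\tau)$ for $\omega<|\arg\lambda|<\pi$, and this formula extends $F$ holomorphically to $\C\setminus\{0\}$. By \eqref{Gbound} and the resolvent bound,
$$\|\lambda F(\lambda)\|\leq C(1+|\lambda|^{-1/2})^N,\qquad\lambda\neq0.$$
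Hence $\lambda F(\lambda)$ is a polynomial in $1/\lambda$. Being bounded on the negative axis, it is a constant $x$. Then $(\lambda-L)x=\lambda v(\tau)$ for all $\lambda\neq0$, which forces $Lx=0$ and $x=v(\tau)$. We have shown that $v$ takes values in $\ker L$. Therefore $\B v=0$ and $v(\tau)=\tau^{2\gamma}v(1)$.

(3) From $(\zeta^{-1}\partial_\zeta)^m(\zeta^\gamma K_\gamma(\zeta))=(-1)^m\zeta^{\gamma-m}K_{m-\gamma}(\zeta)$ we get
$$\tau^{2(m-\gamma)}(\tau^{-1}\partial_\tau)^mk_\gamma(\tau\sqrt\lambda)=c_{\gamma,m}\lambda^\gamma k_{m-\gamma}(\tau\sqrt\lambda).$$
By (F2), the expression under the limit in \eqref{DtN} equals $c_{\gamma,m}L^\gamma U_{m-\gamma}(\tau)f$, and $c_{\gamma,m}\neq0$. The operators $U_{m-\gamma}(\tau)$ commute with $L^\gamma$ and tend strongly to $I$. This gives \eqref{DtN} for $f\in\Dom(L^\gamma)$. If the limit exists, then $f\in\Dom(L^\gamma)$ because $L^\gamma$ is closed.
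\end{proof}

\begin{rem}
The theorem applies to $-\Delta$ on $C(\T^n)$ and on $L^p(\T^n)$, $1\leq p<\infty$, and so describes $(-\Delta)^{\sigma/2}$ for every $\sigma>0$. There the tempered extension is unique up to a multiple of $\tau^\sigma$. It also applies to $-e^{i\vartheta}\Delta$ on $L^2(\T^n)$ for $\pi/2<|\vartheta|<\pi$, for which there is no heat semigroup.
\end{rem}

\section{The converse of the extension theorem}\label{sec:converse}

\begin{prop}\label{prop:key}
Let $a>1/2$ and $M\geq1$. Suppose that $U(\tau)$, $\tau\geq0$, are operators of norm at most $M$ that commute with $L$, and that $U(\cdot)f$ solves \eqref{ext} for every $f\in X$. Then $L$ is nonnegative. Moreover, if $1/2<b<3/2$ and $b\leq a$, then
\begin{equation}\label{quant}
M_L\leq C_{\gamma,b}\,M^{2/(2b-1)}.
\end{equation}
\end{prop}

\begin{proof}
Let $\zeta=1+iR$ with $R\geq2$. By \eqref{g1},
$$|g_\zeta(1,s)|\leq\begin{cases}CsR^{a-1/2}(Rs)^{-b-1/2},&0<s\leq1,\\CR^{-1}s^{1/2-a}e^{-s},&s\geq1.\end{cases}$$
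Since $b<3/2$ and $b\leq a$, we obtain
$$\Lambda:=\int_0^\infty|g_\zeta(1,s)|\,ds\leq CR^{a-b-1}.$$
By \eqref{kasymp}, $|k(\zeta)|\geq cR^{a-1/2}$ for large $R$, so that $\Lambda/|k(\zeta)|\leq CR^{-1}R^{-(b-1/2)}$. Take $R=C_1M^{2/(2b-1)}$. If $C_1=C_1(\gamma,b)$ is large enough, then
\begin{equation}\label{choice}
|k(\zeta)|\geq2M,\qquad\frac{2M\Lambda}{|k(\zeta)|}\leq\frac1{4R}.
\end{equation}

Given $\mu>0$, define $\tau>0$ by $\mu=(R^2-1)/\tau^2$, and put
$$\lambda=\frac{\zeta^2}{\tau^2}=-\mu+\frac{2iR}{\tau^2},\qquad W=\int_0^\infty g_{\zeta/\tau}(\tau,s)U(s)\,ds.$$
As $g_{\zeta/\tau}(\tau,\tau s)=\tau g_\zeta(1,s)$, we have $\|W\|\leq M\Lambda\tau^2$. Since $L$ is closed, $W$ commutes with $L$. Hence Lemma \ref{lem:basic} gives
$$(\lambda-L)W=U(\tau)-k(\zeta)\quad\hbox{on}~X,\qquad W(\lambda-L)=U(\tau)-k(\zeta)\quad\hbox{on}~\Dom(L).$$
By \eqref{choice}, $U(\tau)-k(\zeta)$ has an inverse of norm at most $2/|k(\zeta)|$. The first identity then shows that $\lambda-L$ is onto and the second that it is one-to-one. Furthermore,
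$$\|(\lambda-L)^{-1}\|=\|W(U(\tau)-k(\zeta))^{-1}\|\leq\frac{\tau^2}{4R}=\frac1{2|\lambda+\mu|}.$$
Therefore the Neumann series of the resolvent centered at $\lambda$ converges at $-\mu$, and
$$\|\mu(\mu+L)^{-1}\|\leq\frac{\mu\tau^2}{2R}\leq\frac R2.$$
As $R$ does not depend on $\mu$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Part (1) follows from Theorem \ref{thm:direct}, Lemma \ref{lem:U} and Proposition \ref{prop:key}.

(2) Suppose that $E((-\infty,0))=0$. Let $P_n$ be the spectral projection of the set
$$\{0\}\cup\{\lambda:1/n\leq|\lambda|\leq n,\ |\arg\lambda|\leq\pi-1/n\}.$$
Then $P_n\to I$ strongly, and $L$ is bounded and nonnegative on $P_nX$. If $v$ is a bounded solution with datum $0$, so is $P_nv$. By Theorem \ref{thm:direct}, $P_nv=0$, and so $v=0$. For existence, note that $k$ is bounded in the right half-plane, by \eqref{IK} and $a\leq1/2$. Hence $u(\tau)=\int k(\tau\sqrt\lambda)\,dE(\lambda)f$ is the uniform limit of the bounded solutions $P_nu$, and it is a bounded solution with datum $f$.

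If $E((-\infty,0))\neq0$, there are a compact interval $K\subset(-\infty,0)$ and $g\neq0$ with $E(K)g=g$. With $J_\gamma$ the Bessel function,
$$v(\tau)=\int_K\tau^\gamma J_\gamma\big(\tau\sqrt{-\lambda}\big)\,dE(\lambda)g$$
solves \eqref{ext} with datum $0$. It is not zero, since $\tau^{-2\gamma}v(\tau)$ has a nonzero limit at $0$. It is bounded, since $J_\gamma(t)=O(t^{-1/2})$ at infinity. So the problem is not well posed.

In particular, multiplication by $\lambda$ on $L^2(\{|\lambda|<1\})$ gives a well posed problem, although $-1$ is in its spectrum.

(3) The conditions are necessary by Theorem \ref{thm:direct}. In view of (1), we need to prove sufficiency only for $a\leq1/2$. Let $U$ be as in Lemma \ref{lem:U}. By the uniform boundedness principle, the strong derivatives $U'(\tau)$ are bounded operators and $\sup_\tau\tau\|U'(\tau)\|<\infty$. They commute with $L$ because $L$ is closed. If $f\in\Dom(L)$ and $u=U(\cdot)f$, then
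$$(\tau^{1-2\gamma}u')'=\tau^{1-2\gamma}U(\tau)Lf$$
is integrable near $0$, whence $\tau u'(\tau)=O(\tau^{2a})$ as $\tau\to0^+$. By density, $\tau U'(\tau)\to0$ strongly. Thus
$$V(\tau)=U(\tau)-\frac\tau{2\gamma}U'(\tau),\qquad V(0)=I,$$
is a uniformly bounded, strongly continuous family that commutes with $L$. Write $\B_\gamma$ for $\B$ to display the exponent. A direct computation gives
$$\B_{\gamma+1}\Big(1-\frac\tau{2\gamma}\partial_\tau\Big)=\Big(1-\frac\tau{2\gamma}\partial_\tau\Big)\B_\gamma.$$
By \eqref{scalar}, $V(\cdot)f$ solves the extension problem of order $\gamma+1$ for every $f\in X$. Proposition \ref{prop:key}, applied with $\gamma+1$, shows that $L$ is nonnegative.
\end{proof}

\begin{rem}
For $1/2<a<3/2$ we can take $b=a$ in \eqref{quant}, and the exponent is then optimal. Indeed, for $X=\C$ and $L=(\delta+i)^2$ with small $\delta>0$, we have $M_L\geq c/\delta$, while $M\leq C\delta^{1/2-a}$ by \eqref{IK}.
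\end{rem}

\begin{rem}
The threshold can be seen on the circle. The operator $L=\partial_x^2+\partial_x$ on $L^2(\T)$ is normal, with eigenvalues $-n^2+in$, $n\in\mathbb Z$. None of them is negative, but $L$ is not nonnegative. So its extension problem is well posed if and only if $\Re\gamma\leq1/2$.
\end{rem}

\section{Exponents below the threshold}\label{sec:low}

Throughout this section $0<\gamma\leq1/2$. By \cite[10.32.8 and 10.32.10]{DLMF}, for $z>0$,
\begin{equation}\label{krep}
k(z)=\int e^{-\rho z}\,d\nu(\rho)=\frac1{\Gamma(\gamma)}\int_0^\infty e^{-s-z^2/(4s)}s^{\gamma-1}\,ds.
\end{equation}
A Beta integral gives
\begin{equation}\label{mellin}
\int\rho^{-p}\,d\nu(\rho)=\frac{\sqrt\pi\,\Gamma(\gamma+\frac p2)}{\Gamma(\gamma)\Gamma(\frac{1+p}2)}\neq0,\qquad\Re p\geq0.
\end{equation}

The next formula takes the place of the semigroup law. It is a hyperbolic counterpart of Gegenbauer's product formula and of Delsarte's generalized translations, and we claim no novelty for its scalar case.

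\begin{lem}[Product formula]\label{lem:product}
If \eqref{ext} is well posed, then
$$U(t)U(s)=\int U\big(\sqrt{t^2+s^2+2ts\rho}\,\big)\,d\nu(\rho),\qquad t,s\geq0.$$
\end{lem}

\begin{proof}
Fix $s>0$. Put $r=t^2+s^2+2ts\rho$ and $Th(t)=\int h(\sqrt r)\,d\nu(\rho)$. If $u=U(\cdot)f$, then $Tu$ is bounded and continuous, and $Tu(0)=U(s)f$. By uniqueness it is enough to show that $Tu$ solves the equation. By \eqref{scalar}, this reduces to proving that $\B Th=T\B h$ in distributions, for scalar $h\in C^2(0,\infty)$ with $h$ and $\B h$ bounded.

This is clear for $\gamma=1/2$, where $Th(t)=h(t+s)$. For $\gamma<1/2$ write $H(r)=h(\sqrt r)$, so that $(\B h)(\sqrt r)=4rH''(r)+4(1-\gamma)H'(r)$. Since $(t+s\rho)^2-r=s^2(\rho^2-1)$, applying $\B$ in the variable $t$ gives
\begin{align*}
\B[H(r)]-(\B h)(\sqrt r)&=4s^2(\rho^2-1)H''(r)+2(1-2\gamma)\frac{s\rho}tH'(r)\\
&=\frac{2s}t(\rho^2-1)^{\gamma+1/2}\,\partial_\rho\big[(\rho^2-1)^{1/2-\gamma}H'(r)\big].
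\end{align*}
Integrate with respect to $\nu$ over $1<\rho<P$. The right hand side becomes a constant multiple of
$$\frac{s(P^2-1)^{1/2-\gamma}}{t(t+sP)}\,\partial_t\big[H(t^2+s^2+2tsP)\big].$$
We test this against $\varphi\in C_c^\infty(0,\infty)$ and integrate by parts in $t$. As $H$ is bounded, the result is $O(P^{-2\gamma})$. Let $P\to\infty$ to conclude.
\end{proof}

For a finite complex measure $\kappa$ on $[0,\infty)$, let $\widehat\kappa(z)=\int k(tz)\,d\kappa(t)$, $z>0$. By \eqref{krep}, $\widehat\kappa$ is the Laplace transform of the image of $\kappa\otimes\nu$ under $(t,\rho)\mapsto t\rho$. If $\widehat\kappa=0$, this image vanishes. Then $\kappa(\{0\})=0$ and, by \eqref{mellin}, $\int t^{-iy}\,d\kappa(t)=0$ for all real $y$, so $\kappa=0$. Hence the functions $\widehat\kappa$ form a Banach space $\A$ with the norm $\|\widehat\kappa\|=|\kappa|([0,\infty))$. Point evaluations are continuous on $\A$, and dilations are isometries.

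Lemma \ref{lem:product}, applied to $X=\C$ and $L=z^2$, shows that $\A$ is a Banach algebra under pointwise multiplication. If \eqref{ext} is well posed for $L$, the same lemma shows that
$$\Phi(\widehat\kappa)=\int U(t)\,d\kappa(t)$$
is an algebra homomorphism of norm at most $M$. Its values commute with $L$. By dominated convergence,
\begin{equation}\label{approx}
\Phi(h(\varepsilon\,\cdot))\to h(0^+)I\quad\hbox{strongly as}~\varepsilon\to0^+,\qquad h\in\A.
\end{equation}

\begin{lem}\label{lem:members}
The functions $r_\mu(z)=(\mu+z)^{-1}$, $\mu>0$, and $\chi(z)=z^{-2\gamma}(1-k(z))$ belong to $\A$.
\end{lem}

\begin{proof}
By dilation it suffices to take $\mu=1$. Let
$$\phi(t)=\frac{\Gamma(\gamma)}{\sqrt\pi\,\Gamma(\gamma+\frac12)}\int_0^1(1+2\gamma-tx)e^{-tx}x(1-x^2)^{\gamma-1/2}\,dx.$$
For $0\leq\Re p<1$, Fubini's theorem shows that $t^{-p}\phi$ is integrable and that
\begin{align*}
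\int_0^\infty t^{-p}\phi(t)\,dt&=\frac{\Gamma(\gamma)\Gamma(1-p)(2\gamma+p)}{\sqrt\pi\,\Gamma(\gamma+\frac12)}\int_0^1x^p(1-x^2)^{\gamma-1/2}\,dx\\
&=\Gamma(1-p)\,\frac{\Gamma(\gamma)\Gamma(\frac{1+p}2)}{\sqrt\pi\,\Gamma(\gamma+\frac p2)}.
\end{align*}
By \eqref{krep} and \eqref{mellin}, $\int_0^\infty z^{p-1}\widehat\phi(z)\,dz=\Gamma(p)\Gamma(1-p)$ for $0<\Re p<1$. This is the Mellin transform of $r_1$, so $r_1=\widehat\phi$.

For $\chi$ we use the kernel familiar from Marchaud's fractional derivative,
$$m(y)=y^{2\gamma-1}-(y-1)^{2\gamma-1}\mathbf 1_{\{y>1\}}.$$
The function $y^{-\gamma}m(y)$ is integrable on $(0,\infty)$, and $\int_0^\infty e^{-ys}m(y)\,dy=\Gamma(2\gamma)s^{-2\gamma}(1-e^{-s})$. By \eqref{krep}, $y^{-\gamma}k(z\sqrt y)=\Gamma(\gamma)^{-1}\int_0^\infty e^{-ys-z^2/(4s)}s^{\gamma-1}\,ds$. Hence
$$\int_0^\infty k(z\sqrt y)\,y^{-\gamma}m(y)\,dy=\frac{\Gamma(2\gamma)}{\Gamma(\gamma)}\int_0^\infty(1-e^{-s})e^{-z^2/(4s)}\,\frac{ds}{s^{1+\gamma}}=4^\gamma\Gamma(2\gamma)\chi(z),$$
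where the last step is the substitution $s\mapsto z^2/(4s)$ in \eqref{krep}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
\emph{Necessity.} Suppose that \eqref{ext} is well posed. Then $(a)$ holds. We have $\|\mu r_\mu\|=\|r_1\|$ and $r_\mu-r_{\mu'}=(\mu'-\mu)r_\mu r_{\mu'}$, so $\mu\mapsto r_\mu$ is continuous in $\A$ and $\Phi(r_\mu)$ is a pseudo-resolvent. By \eqref{approx}, $\mu\Phi(r_\mu)\to I$ strongly as $\mu\to\infty$. Hence $\Phi(r_\mu)=(\mu+S)^{-1}$ for a densely defined nonnegative operator $S$, which commutes with all values of $\Phi$. If both $h$ and $zh$ are in $\A$, then $\Phi(h)=(1+S)^{-1}\Phi(h+zh)$, and so $S\Phi(h)=\Phi(zh)$.

Take $\varphi\in C_c^\infty(0,\infty)$ with integral $1$ and let $h=\widehat\varphi$. Then $z^2h=\widehat{\B^*\varphi}\in\A$, and $L\Phi(h)=\Phi(z^2h)$ by the definition of solution. Also $zh=h+r_1\cdot(z^2-1)h\in\A$. Therefore $S^2\Phi(h)=\Phi(z^2h)=L\Phi(h)$ on $X$. The same holds for each $h(\varepsilon\,\cdot)$. The operators $\Phi(h(\varepsilon\,\cdot))$ tend strongly to $I$ and commute with the closed operators $L$ and $S^2$. It follows that $L=S^2$.

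By \eqref{krep},
$$\int\mu^n(\mu+\rho z)^{-n}\,d\nu(\rho)=\int_0^\infty k(tz)\,\frac{\mu^nt^{n-1}e^{-\mu t}}{(n-1)!}\,dt.$$
The left hand side is a Bochner integral in $\A$ and the right hand side has norm $1$. Applying $\Phi$, we see that the supremum in \eqref{HY} is at most $M$.

\emph{The Dirichlet-to-Neumann map.} Let $q(z)=z^{2\gamma}/(1+z)$. If $\gamma=1/2$, then $q=1-r_1$. If $\gamma<1/2$, then
$$q=\frac{\sin(2\pi\gamma)}\pi\int_0^\infty\mu^{2\gamma-1}zr_\mu r_1\,d\mu.$$
This integral converges in $\A$, because $zr_\mu r_1=(1-\mu r_\mu)r_1=r_\mu(1-r_1)$ has norm at most $C\min\{1,1/\mu\}$. In both cases $q\in\A$ and, by Balakrishnan's formula \cite[Section 3.1]{Haase}, $\Phi(q)=S^{2\gamma}(1+S)^{-1}$ and $S^{2\gamma}=(1+S)\Phi(q)$ with the natural domain. Apply $\Phi$ to the identity $\tau^{2\gamma}q(z)\chi(\tau z)=r_1(z)(1-k(\tau z))$. We get
$$S^{2\gamma}\Phi(\chi(\tau\,\cdot))f=\tau^{-2\gamma}(f-U(\tau)f),\qquad f\in X.$$
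The operators $\Phi(\chi(\tau\,\cdot))$ commute with the closed operator $S^{2\gamma}$. By \eqref{approx} they tend strongly to $\chi(0^+)I$, and
$$\chi(0^+)=\frac{\Gamma(1-\gamma)}{4^\gamma\Gamma(1+\gamma)}=-\frac{c_{\gamma,1}}{2\gamma}\neq0.$$
This proves \eqref{DtNlow} and the description of $\Dom(S^{2\gamma})$, for the operator $S$ just constructed.

\emph{Sufficiency.} Assume $(b)$, and call $M$ the supremum in \eqref{HY}. We construct a bounded solution for every datum; together with $(a)$, this gives well-posedness. Let
$$J=(\mu+\rho S)^{-1},\qquad\cR(\mu)=\int J\,d\nu(\rho).$$
Condition \eqref{HY} says that $\|\mu^{n+1}\cR^{(n)}(\mu)\|\leq M\,n!$ for all $\mu>0$ and $n\geq0$. By the vector-valued Widder theorem \cite[Theorem 2.4.1]{ABHN}, there is an operator-valued function $F$ such that
$$F(0)=0,\qquad\|F(t)-F(s)\|\leq M|t-s|,\qquad\cR(\mu)=\int_0^\infty e^{-\mu t}\,dF(t).$$
By uniqueness of Laplace transforms, $F(t)$ commutes with the resolvent of $S$, and so with $L$.

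Since $\rho SJ=I-\mu J$,
$$(S^2-\mu^2)J^2+(1+2\gamma)\mu J-2\gamma=(1-2\gamma)\rho SJ-(\rho^2-1)S^2J^2.$$
The right hand side has $\nu$-integral zero. For $\gamma=1/2$ it vanishes at $\rho=1$. For $\gamma<1/2$ it equals $(\rho^2-1)^{\gamma+1/2}\partial_\rho[(\rho^2-1)^{1/2-\gamma}SJ]$, and $\|SJ\|\leq C/\rho$. Therefore
\begin{equation}\label{laplaceODE}
(\mu^2-L)\cR'(\mu)+(1+2\gamma)\mu\cR(\mu)=2\gamma I.
\end{equation}
For $f\in\Dom(L)$ put
$$v(t)=F(t)f,\qquad V(t)=\int_0^ts\,dv(s)=tv(t)-\int_0^tv,\qquad Y(t)=\int_0^ts\,dF(s)Lf.$$
Their Laplace transforms are $\cR f/\mu$, $-\cR'f/\mu$ and $-\cR'Lf/\mu$. Dividing \eqref{laplaceODE} by $\mu^3$ and inverting,
$$V(t)=\int_0^t\!\!\int_0^sY+(1+2\gamma)\int_0^tv-\gamma t^2f.$$
Hence $v\in C^1(0,\infty)$, and $u=v'$ satisfies $tu=\int_0^tY+(1+2\gamma)v-2\gamma tf$. Differentiating once more,
\begin{equation}\label{firstorder}
tu'=Y+2\gamma(u-f).
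\end{equation}
So $(t^{-2\gamma}(u-f))'=t^{-1-2\gamma}Y=O(t^{1-2\gamma})$, and $u(t)\to f$ as $t\to0^+$.

Thus $F(\cdot)f\in C^1([0,\infty);X)$ for $f$ in the dense subspace $\Dom(S^2)$. By the Lipschitz bound, the same is true for all $f\in X$. The strong derivative $U=F'$ satisfies $U(0)=I$ and $\|U(t)\|\leq M$, and it commutes with $L$. For $f\in\Dom(L)$ we now have $Y'=tU(t)Lf=tLu$, and differentiating \eqref{firstorder} gives $\B u=Lu$. By density, $U(\cdot)f$ is a bounded solution for every $f\in X$.

\emph{Uniqueness of $S$.} Let the problem be well posed and let $S_1,S_2$ satisfy $(b)$. By the previous step, $\int(\mu+\rho S_j)^{-1}\,d\nu(\rho)$ is the Laplace transform of $U$ for $j=1,2$. So the bounded continuous function $D(t)=(1+tS_1)^{-1}-(1+tS_2)^{-1}$ satisfies $\int D(t\rho)\,d\nu(\rho)=0$ for all $t>0$. By \eqref{mellin}, the Fourier transform of $\nu$ on the multiplicative group $(0,\infty)$ has no zeros. Wiener's Tauberian theorem gives $D=0$, that is, $S_1=S_2$.
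\end{proof}

\begin{rem}
Condition \eqref{HY} holds whenever $-S$ generates a bounded $C_0$-semigroup. In particular, if $L$ is densely defined and nonnegative, then $S=L^{1/2}$ and $S^{2\gamma}=L^\gamma$, in agreement with Theorem \ref{thm:direct}. Condition $(a)$ cannot be dropped. For $X=\C$, $L=-1$ and $S=i$, condition $(b)$ holds, but $\tau^\gamma J_\gamma(\tau)$ is a bounded solution with datum $0$.
\end{rem}

\end{document}
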